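\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs,paralist,listings}
\usepackage[pdfborder={0 0 0}]{hyperref}

\parskip=\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\pit}{\mathrm{pit}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\dtw}{\mathrm{dtw}}
\newcommand{\Top}{\mathrm{top}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\add}{\mathsf{a}}
\newcommand{\glue}{\mathsf{g}}

\title{Five Parameters, Two Letters:\\
A Short Proof for Positive-Instance Driven Graph Searching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
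\maketitle

\begin{abstract}
\noindent
A dynamic program is \emph{positive-instance driven} if it generates only
subinstances whose answer is yes. Bannach and Berndt (WADS 2019) showed that the
positive subinstances of one search game, called the \emph{pit}, suffice to
decide treewidth, pathwidth, treedepth, $q$-branched-treewidth, and
dependency-treewidth in time $O(p^2n^2)$. Here $p$ is the size of the pit and
$n$ is the number of vertices. We give a short, self-contained proof. A word
over two letters prescribes the order in which two set operations are applied.
We show that they produce the whole vertex set exactly if the graph has a tree
decomposition of the desired width whose leaf-to-root paths all spell
subsequences of that word. Each parameter then corresponds to a choice of the
word. The proof also gives the better bound $O(p^2n+pn^2)$.
\end{abstract}

\section{Introduction}

Algorithms on tree decompositions usually take time exponential in the width, so
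it pays to compute an optimal decomposition. The classical dynamic program for
this task, due to Arnborg, Corneil, and Proskurowski~\cite{ACP87}, examines all
of its subinstances. Tamaki won the exact treewidth track of the PACE challenge
2016 with a variant that generates only the positive ones, and he later applied
the same idea to the algorithm of Bouchitt\'e and Todinca~\cite{Tamaki17}.
Althaus et al.~\cite{ASWZ21} simplified the correctness proof of this second
algorithm by viewing the generated objects as subtrees of a decomposition. These
works concern treewidth alone.

Bannach and Berndt~\cite{BB19} extended Tamaki's first algorithm to five
parameters. They proved that $\pit(G,k+1)$, the winning region of $k+1$
searchers on a graph $G=(V,E)$, can be computed in time
$O(|\pit(G,k+1)|^2\cdot|V|^2)$, and that the same time suffices to decide
whether any of the five parameters is at most $k$
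\cite[Theorems~3.4 and~4.3]{BB19}. The framework was developed further
in~\cite{BBSW20,BB22}. Our theorem numbers and comparisons refer only to the
arXiv version of~\cite{BB19}.

Their proof first computes the pit, using a property called universal
consistency. It then introduces weighted distances in edge-alternating graphs
and relates them to the parameters by three separate arguments. The one for
$q$-branched-treewidth follows Fomin, Fraigniaud, and Nisse~\cite{FFN09}, the
one for treedepth uses a recursive formula, and the one for dependency-treewidth
relies on a game characterization by Eiben, Ganian, and Ordyniak~\cite{EGO18}.
We show that this second stage can be dropped. It is enough to control the
\emph{order} in which the pit is generated. This leads to three contributions:

\begin{description}
\item[Contribution I: One algorithm without distance queries.]~\newline
We start from the empty set and either \emph{add} a vertex or \emph{glue} sets,
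as prescribed by a word over $\{\add,\glue\}$. A short induction shows that this
never leaves the pit.

\item[Contribution II: One lemma for all five parameters.]~\newline
For every word, we characterize the graphs on which the algorithm succeeds. The
five parameters are special cases. We need no edge weights, no monotonicity
theorem, and no game characterization of any parameter.

\item[Contribution III: A better running time.]~\newline
Every set and every pair of sets is examined only once. For a pit of size $p$
and a graph with $n$ vertices, this takes time $O(p^2n+pn^2)$ in place of
$O(p^2n^2)$.
\end{description}

Several ingredients are borrowed. The two operations are variants of the
reversed fly- and reveal-moves of~\cite{BB19}, and they mirror the forget and
join nodes of nice tree decompositions~\cite{Kloks94}. Combining only two sets
at a time comes from~\cite{Tamaki17,BB19}. Our translations to and from tree
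decompositions are bottom-up forms of the standard correspondence between
strategies and decompositions, as in~\cite{FFN09}. Working in rounds also has
precedents for single parameters: Fomin et al.~\cite{FFN09} label configurations
by the number of reveals they require, and Trimble~\cite{Trimble20} builds
elimination trees level by level. Measuring treedepth along the paths of a tree
decomposition appears in~\cite{FSS24}, and our bookkeeping is the semi-naive
evaluation known from databases~\cite{Bancilhon86}. What we contribute is the
description by words, and the single argument that it allows.

\section{Decompositions and Graph Searching}

We fix a graph $G=(V,E)$ with $n\geq1$ vertices and an integer $k\geq0$. For
$C\subseteq V$, let $N(C)$ be the set of vertices outside $C$ that have a
neighbor in $C$. The \emph{components} of $C$ are the vertex sets of the
connected components of $G[C]$. Two sets are \emph{separated} if they are
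disjoint and no edge joins them. In particular, $\emptyset$ is separated from
every set. Pairwise separated sets, such as the components of a set, satisfy
\begin{equation}\label{eq:union}
  N(C_1\cup\dots\cup C_r)=N(C_1)\cup\dots\cup N(C_r).
\end{equation}

A \emph{tree decomposition} $(T,\iota)$ assigns a \emph{bag}
$\iota(t)\subseteq V$ to each node $t$ of a rooted tree $T$. The two ends of
every edge must share a bag, and the nodes whose bags contain a given vertex $v$
must form a nonempty subtree. We write $\Top(v)$ for the node of this subtree
that is closest to the root. The decomposition has \emph{width} at most $k$ if
no bag has more than $k+1$ vertices.

The \emph{treewidth} $\tw(G)$ is the least width of a tree decomposition. For
the \emph{$q$-branched-treewidth} $\tw_q(G)$, each leaf-to-root path may contain
at most $q$ nodes with two or more children. The \emph{pathwidth} is
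$\pw(G)=\tw_0(G)$. Given a strict partial order $\lessdot$ on $V$, a
decomposition \emph{respects}~$\lessdot$ if there is no pair $v\lessdot u$ such
that $\Top(v)$ is a proper ancestor of $\Top(u)$. As in~\cite[Section~2]{BB19},
the \emph{dependency-treewidth} $\dtw(G)$ is the least width of such a
decomposition. We always treat $\lessdot$ as part of the input, and take it to
be empty for the other parameters.

An \emph{elimination forest} is a rooted forest on $V$ in which one end of each
edge of $G$ is an ancestor of the other. Its \emph{height} is the largest number
of vertices on a leaf-to-root path, and the \emph{treedepth} $\td(G)$ is the
least such height. This is the standard notion~\cite{NO12}, whose recursive form
is used in the proof in~\cite{BB19}. Since conventions for the depth differ by
one, we will decide $\td(G)\leq d$ for any given $d\leq k+1$.

\subsection{Returning to the Pit}

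We need the search game only to state the running time. With $k+1$ searchers, a
\emph{configuration} is a nonempty set $C\subseteq V$ with $|N(C)|\leq k+1$. The
fugitive hides in $C$ while the searchers guard $N(C)$. There are two kinds of
moves:
\begin{compactenum}
\item if $|N(C)|\leq k$ and $|C|\geq2$, a \emph{fly-move} leads to
  $C\setminus\{v\}$ for any chosen $v\in C$;
\item if $C$ has at least two components, the \emph{reveal-move} leads to all of
  them.
\end{compactenum}
By recursion on its size, a configuration $C$ is \emph{winning} if $|C|=1$ and
$|N(C)|\leq k$, or if some fly-move leads to a winning configuration, or if $C$
has at least two components and all of them are winning. The winning
configurations and the moves between them form the graph $\pit(G,k+1)$
of~\cite{BB19}. We let $p$ be the number of winning configurations plus one. The
extra unit pays for reading the input when the pit is empty.

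\section{Building the Pit on Schedule}

We build vertex sets with two operations, each named by a letter.
\begin{compactdesc}
\item[Add ($\add$):] A vertex $v\notin C$ can be added to $C$ if
  $|N(C\cup\{v\})|\leq k$ and no $u\in C$ satisfies $v\lessdot u$. The result is
  $C\cup\{v\}$.
\item[Glue ($\glue$):] Pairwise separated sets $C_1,\dots,C_r$ with $r\geq2$ can
  be glued if their union $C$ satisfies $|N(C)|\leq k+1$. The result is $C$.
\end{compactdesc}

\begin{definition}[Schedule]
A \emph{schedule} is a word $\sigma$ over $\{\add,\glue\}$. It determines a
family $\R(\sigma)$ of vertex sets. For the empty word this family is
$\{\emptyset\}$. For a letter $x$, the family $\R(\sigma x)$ consists of the
members of $\R(\sigma)$ and of all sets obtained from them by one operation $x$.
\end{definition}

No schedule leaves the pit, and alternating the two letters fills it.

\begin{lemma}\label{lemma:winning}
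Every nonempty member of $\R(\sigma)$ is a winning configuration, and hence
$|\R(\sigma)|\leq p$. If $\lessdot$ is empty, then every winning configuration
$C$ belongs to $\R\big((\add\glue)^{|C|}\big)$.
\end{lemma}

\begin{proof}
A configuration whose components are all winning is itself winning: either it is
its only component, or the reveal-move applies. Every nonempty generated set is
a configuration. It therefore suffices to show, by induction on $|\sigma|$, that
all components of generated sets are winning.

Gluing creates no new component. Adding $v$ to $C$ creates just one, namely the
component $D$ that contains $v$, and $|N(D)|\leq k$ by~\eqref{eq:union}. If
$D=\{v\}$, it is winning by definition. Otherwise $D\setminus\{v\}$ is a union
of components of $C$, and its neighbors lie in $N(D)\cup\{v\}$. So it is a
configuration with winning components, and the fly-move to it shows that $D$ is
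winning.

The second statement follows by induction on $|C|$. In the three cases of the
definition of winning, we obtain $C$ by adding a vertex to $\emptyset$, by
adding a vertex to a smaller winning configuration, or by gluing smaller winning
configurations.
\end{proof}

Listing~\ref{alg:run} computes $\R(\sigma)$. Its two counters are never reset,
so no operation is tried twice.

\begin{lstlisting}[float=htb,label=alg:run,caption={The algorithm
$\mathsf{Run}(\sigma)$. The routine \textsf{insert} appends a set to the list $L$
unless the set is already present. Positions in $L$ start at $1$.}]
$L:=(\emptyset)$;  $i:=0$;  $j:=0$
for each letter $x$ of $\sigma$, from left to right, do
    if $x=\add$ then
        $\ell:=|L|$
        while $i<\ell$ do
            $i:=i+1$
            for each $v$ that can be added to $L[i]$ do $\mathsf{insert}(L[i]\cup\{v\})$
    else
        while $j<|L|$ do
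            $j:=j+1$
            for each $h<j$ such that $L[h]$ and $L[j]$ can be glued do $\mathsf{insert}(L[h]\cup L[j])$
return $L$
\end{lstlisting}

\begin{lemma}\label{lemma:run}
The algorithm $\mathsf{Run}(\sigma)$ computes $\R(\sigma)$ in time
$O(p^2n+pn^2+|\sigma|)$.
\end{lemma}

\begin{proof}
Suppose that $L$ lists $\R(\tau)$ when a letter is read. For $\add$, the loop
extends those members of $\R(\tau)$ that were not extended before, and so it
yields $\R(\tau\add)$. For $\glue$, the loop closes $L$ under gluing pairs. Each
set it inserts is a union of pairwise separated members of $\R(\tau)$ and has at
most $k+1$ neighbors. Conversely, every such union can be assembled one member
at a time, because by~\eqref{eq:union} the partial unions also have at most
$k+1$ neighbors. So the loop yields $\R(\tau\glue)$.

Lemma~\ref{lemma:winning} gives $|L|\leq p$. The whole run thus tries at most
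$pn$ additions and $p^2$ gluings. Store $E$ and $\lessdot$ as matrices, and
store each $C\in L$ and its neighborhood as bit vectors. Two sets $C,D$ are
separated exactly if $D$ avoids $C\cup N(C)$. The neighborhood of a result is
given by~\eqref{eq:union} or by
$N(C\cup\{v\})=\big(N(C)\cup N(\{v\})\big)\setminus(C\cup\{v\})$. A binary trie
of depth $n$ detects duplicates. Each attempt therefore takes time $O(n)$.
\end{proof}

All our schedules have the form $\tau\rho^m$ with $|\tau|,|\rho|\leq n+1$. Once
a repetition of $\rho$ inserts nothing, no later repetition does, and we stop.
This happens within $p$ repetitions, so only $O(pn)$ letters are read. Such a
schedule thus takes time $O(p^2n+pn^2)$ for every $m$. We write $m=\infty$ for
repeating $\rho$ until nothing changes.

\begin{theorem}\label{theorem:pit}
The graph $\pit(G,k+1)$ can be computed in time $O(p^2n+pn^2)$.
\end{theorem}

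\begin{proof}
Let $\lessdot$ be empty. By Lemma~\ref{lemma:winning}, the winning
configurations are the nonempty members of $\R\big((\add\glue)^n\big)$, which we
compute by Lemma~\ref{lemma:run}. The moves from one configuration have at most
$2n$ targets. We list them and look them up in the trie in time $O(n^2)$.
\end{proof}

We remark that gluing needs separated sets, whereas the listing
\textsf{Discover} in~\cite{BB19} tests only disjointness. For $k=3$, two
adjacent vertices of $K_{3,3}$ are each winning, but their union is connected
and has four neighbors, so it admits no move. That listing should therefore be
read with the stronger test, which its correctness proof uses implicitly.

\section{Spelling Out Tree Decompositions}

It remains to determine which schedules produce $V$. For this we read the two
letters off a tree decomposition.

\begin{definition}[Words of a Decomposition]
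The \emph{label} of a node $t$ consists of one letter $\glue$ if $t$ has two or
more children, followed by one letter $\add$ for each vertex $v$ with
$\Top(v)=t$. The \emph{words} of a labeled rooted tree are obtained by
concatenating the labels along a path from a leaf to the root. The tree
\emph{fits} $\sigma$ if each of its words is a (not necessarily contiguous)
subsequence of $\sigma$.
\end{definition}

\begin{example}
Decompose the path with edges $\{x,c\}$ and $\{c,y\}$ into a root with bag
$\{c\}$ and two leaves with bags $\{c,x\}$ and $\{c,y\}$. The leaves have label
$\add$ and the root has label $\glue\add$, so both words are $\add\glue\add$.
For $k=1$ this schedule first creates $\{x\}$ and $\{y\}$, then glues them, and
finally adds $c$.
\end{example}

\begin{lemma}\label{lemma:words}
We have $V\in\R(\sigma)$ if, and only if, $G$ has a tree decomposition of width
at most $k$ that respects $\lessdot$ and fits $\sigma$.
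\end{lemma}

\begin{proof}
A \emph{derivation} of a set $C$ is a rooted tree with a set $C_t$ at each node
$t$, where the root carries $C$ and the leaves carry $\emptyset$. A node with
one child arises from it by adding a vertex and has label $\add$. A node with
several children arises by gluing their sets and has label $\glue$. Leaves have
the empty label.

The family $\R(\sigma)$ consists of the sets that have a derivation fitting
$\sigma$. This is clear for the empty schedule, and it follows for
$\sigma=\tau x$ by induction. Indeed, a derivation with root label $x$ fits
$\tau x$ exactly if the subtrees at the children of the root all fit $\tau$. Any
other derivation fits $\tau x$ exactly if it fits $\tau$. It is therefore enough
to translate between decompositions and derivations of $V$ without changing the
words.

\paragraph{From a Tree Decomposition to a Derivation:}
Let $(T,\iota)$ have width at most $k$ and respect $\lessdot$. Let $V_t$ be the
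set of vertices whose top is $t$ or lies below $t$, and let $U_t$ be the union
of the sets $V_s$ over the children $s$ of $t$. A vertex of $V_s$ occurs only in
bags of the subtree at $s$. Hence the sets $V_s$ of different children are
separated. Moreover,
\begin{equation}\label{eq:bag}
  U_t\subseteq C\subseteq V_t
  \quad\Longrightarrow\quad
  N(C)\subseteq\iota(t)\setminus C.
\end{equation}
To see this, note that any $w\in N(C)$ shares a bag with a vertex of $V_t$, so
it occurs in the subtree at $t$. As $w\notin U_t$, its top is not strictly below
$t$. Thus $w\in\iota(t)$.

We derive the sets $V_t$ from the leaves upwards. First we obtain $U_t$. It is
empty if $t$ is a leaf, and it is already derived if $t$ has one child.
Otherwise we glue the sets of the children, as~\eqref{eq:bag} permits. Then we
add the vertices with top $t$, in increasing order along a linear extension
of~$\lessdot$. Each resulting set contains a vertex of $\iota(t)$, so it has at
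most $k$ neighbors by~\eqref{eq:bag}. When $v$ is added, every vertex $u$
already present has its top strictly below $t$ or precedes $v$ in the linear
extension. In both cases $v\lessdot u$ fails, so the addition is allowed. The
operations used at $t$ spell the label of $t$, and at the root we obtain $V$.

\paragraph{From a Derivation to a Tree Decomposition:}
Take a derivation of $V$. Each $C_t$ is the set of vertices added at or below
$t$. Since glued sets are disjoint, every vertex $v$ is added at exactly one
node $t_v$. Keep the tree and set
\[
  \iota(t)=\begin{cases}
    N(C_t)\cup\{v\} & \text{if $t=t_v$ for some $v$,}\\
    N(C_t) & \text{otherwise.}
  \end{cases}
\]
By the rules for adding and gluing, no bag has more than $k+1$ vertices, and
$N(C_s)\subseteq\iota(t)$ whenever $s$ is a child of $t$.

Suppose that $v\in\iota(s)$ and $s\neq t_v$. Then $v\in N(C_s)$. Since
$N(V)=\emptyset$, the node $s$ has a parent, and the bag of that parent contains
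$v$ too. Walking upwards from $s$, we therefore keep $v$ in the bag until we
reach $t_v$. So the bags containing $v$ form a subtree, and $\Top(v)=t_v$.

Next, let $\{u,v\}$ be an edge, and take a lowest node whose set contains both
ends. It is not a leaf, and it is not a gluing, because glued sets are
separated. So it adds one end, say $v$, to a set that contains $u$. Then $t_u$
lies strictly below $t_v$. Hence $v\in N(C_{t_u})$, and both ends lie in
$\iota(t_u)$.

We thus have a tree decomposition, and since $\Top(v)=t_v$, every node keeps its
label. Finally, if $t_v$ is a proper ancestor of $t_u$, then $v$ was added to a
set containing $u$, so $v\lessdot u$ fails.
\end{proof}

The theorem of Bannach and Berndt now follows, with the improved bound.

\begin{theorem}\label{theorem:parameters}
Given $G$ and $k$, and $q$ or $\lessdot$ where needed, one can decide in time
$O(p^2n+pn^2)$, and hence in time $O(p^2n^2)$, whether the treewidth, pathwidth,
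treedepth, $q$-branched-treewidth, or dependency-treewidth of $G$ is at most $k$.
\end{theorem}

\begin{proof}
We choose $\sigma$ from the following table and accept if $V\in\R(\sigma)$.
\begin{center}
\begin{tabular}{lll}
\toprule
Question & Schedule $\sigma$ & Order $\lessdot$\\
\midrule
$\tw(G)\leq k$ & $(\add\glue)^{\infty}$ & empty\\
$\dtw(G)\leq k$ & $(\add\glue)^{\infty}$ & given\\
$\tw_q(G)\leq k$ & $\add^n(\glue\add^n)^q$ & empty\\
$\pw(G)\leq k$ & $\add^n$ & empty\\
$\td(G)\leq d$, where $d\leq k+1$ & $(\add\glue)^d$ & empty\\
\bottomrule
\end{tabular}
\end{center}
The time bound follows from Lemma~\ref{lemma:run} and the stopping rule after
it. By Lemma~\ref{lemma:words}, we only have to check which decompositions fit
$\sigma$.

\begin{compactdesc}
\item[treewidth and dependency-treewidth:]
Every decomposition fits $(\add\glue)^m$ for all large $m$.

\item[$q$-branched-treewidth and pathwidth:]
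A word of a decomposition has at most $n$ letters $\add$. So it is a subsequence
of $\add^n(\glue\add^n)^q$ exactly if it has at most $q$ letters $\glue$.
Pathwidth is the case $q=0$.

\item[treedepth:]
Given an elimination forest of height at most $d$, let the bag of each vertex
consist of that vertex and its ancestors, and attach all roots to a new root
with an empty bag. This decomposition has width at most $d-1\leq k$. Its leaves
have label $\add$, the other vertices have label $\add$ or $\glue\add$, and the
new root has label $\glue$ or the empty label. So it fits
$\add(\glue\add)^{d-1}\glue=(\add\glue)^d$.

Conversely, let a decomposition fit $(\add\glue)^d$. Put $u$ above $v$ if
$\Top(u)$ is a proper ancestor of $\Top(v)$, and order the vertices with the
same top linearly. This is the ancestor relation of a rooted forest on $V$. Its
height is at most $d$, since no word has more than $d$ letters $\add$. The ends
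of an edge share a bag, so both tops lie on the path from that bag to the root.
Hence the forest is an elimination forest.\qedhere
\end{compactdesc}
\end{proof}

\section{Conclusion and Outlook}

The five parameters differ only in the words that a tree decomposition may spell
and, in one case, in an order on the vertices. A single translation between
decompositions and derivations therefore handles all of them, and the search
game serves only to count the generated sets. Lemmas~\ref{lemma:run}
and~\ref{lemma:words} hold for every schedule and every order, so they also
cover combinations, such as $q$-branched decompositions that respect $\lessdot$.
The only quadratic term in $p$ comes from searching for pairs to glue. For
pathwidth there is no such search, and the time drops to $O(pn^2)$. We leave
open whether time $p\cdot n^{O(1)}$ is possible for the other four parameters.

\end{document}
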